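# On intersection cohomology with reductive group action of arbitrary complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp bound on the summands in the decomposition theorem for the contraction map of any variety with an action of a connected reductive group. In complexity one, it forces the extra summands to be unshifted and supported on orbit closures of even codimension, which was known for tori. We also determine when intersection cohomology reaches the largest Hodge level allowed by the complexity. In particular, a complete variety of complexity one with a dense orbit has no odd intersection cohomology.

**Mathematics Subject Classification (2020):** 32S60, 14L30, 14M27, 14C30.

**Keywords:** Decomposition theorem, Hodge modules, reductive group actions, complexity.

## 1. Introduction

This paper concerns the intersection cohomology of complex varieties with an action of a connected reductive group $G$. Fix a Borel subgroup $B$ and a maximal torus $T\subset B$. The *complexity* $c(X)$ of a $G$-variety $X$ is the codimension of a general $B$-orbit. Normal $G$-varieties of complexity zero are called *spherical*. Brion and Joshua [BJ01] showed that their local intersection cohomology vanishes in odd degrees, as does the global one in the complete case.

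Let $Y$ be a projective model of the field $K=\mathbb C(X)^G$, and let $\widetilde X$ be the normalized closure of the graph of $X\dashrightarrow Y$. The projection $\pi:\widetilde X\to X$ is the *contraction map*. Continuing [AL18, AL21], Agustín Vicente, Bonala and Langlois proved three results for normal varieties with a torus action of complexity one [ABL, Theorems A, B, C].

1. Apart from $IC_X$, the summands of $\pi_*IC_{\widetilde X}$ are the intersection complexes of orbit closures of even codimension.
2. A complete $X$ has no odd intersection cohomology exactly when it is rational.
3. The Poincaré polynomial of a complete $X$ is expressed through invariants of toric varieties.

Their proofs rely on toric models and divisorial fans. We extend (1) and (2) to all reductive groups and all complexities. We extend (3) to reductive group actions of complexity one without a dense orbit.

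The invariant that replaces parity is the *level* of a mixed Hodge structure $H$:
$$\operatorname{lev}H=\max\{|p-q| : h^{p,q}(H)\neq0\}.$$
Saito's decomposition theorem gives
$$\pi_*IC_{\widetilde X}\simeq IC_X\oplus\bigoplus_{Z\subsetneq X}\ \bigoplus_{b\in\mathbb Z}IC_Z(\mathscr L_{Z,b})[-b],$$
where $\mathscr L_{Z,b}$ is a variation of Hodge structure of weight $\operatorname{codim}Z+b$ on a dense open subset of $Z$.

**Theorem A** (See Theorem 3.3, Corollary 3.4 and Example 3.5). *Let $X$ be any $G$-variety. If $\mathscr L_{Z,b}\ne0$, then $Z$ is $G$-stable and*
$$|b|+\operatorname{lev}\mathscr L_{Z,b}+c(Z)\le c(X)-1 .$$
*Every triple of values giving equality occurs. If $c(X)=1$, then*
$$\pi_*IC_{\widetilde X}\simeq IC_X\oplus\bigoplus_O IC_{\bar O}(\mathscr L_O),$$
*where the $O$ are $G$-orbits of positive even codimension and the $\mathscr L_O$ have finite monodromy.*

Statement (2) is false as it stands for $G=\mathrm{SO}_3$ (Example 5.4). Rationality has to be tested on another variety. Let $A$ be a maximal torus of the stabilizer of a general point $x$. The *principal component* $\widehat X$ is the irreducible component of $X^A$ through $x$. When $G$ is a torus, $\widehat X=X$. Below, $h^{c,0}$ of a variety means that of a smooth projective model.

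**Theorem B** (See Theorem 5.1 and Corollary 5.2). *Let $X$ be any $G$-variety of complexity $c$. Then $\operatorname{lev}IH^*(X)\le c$, with equality if and only if $h^{c,0}(\widehat X)\neq0$. Equality forces the general orbits to be spherical.*

*If $X$ is complete and $c=1$, then $IH^{\rm odd}(X)=0$ if and only if $\widehat X$ is rational. This always holds when $G$ has a dense orbit.*

For smooth projective $X$, the upper bound follows readily from [Vin86] and [BB73] or [CL73]. The new point is the criterion for equality. The extremal Hodge numbers can also be computed. Let $\widehat K$ be the algebraic closure of $K$ in $\mathbb C(\widehat X)$. It is Galois over $K$, with group $\Gamma$ say. Let $\widehat Y$ be a smooth projective $\Gamma$-equivariant model of $\widehat K$.

**Theorem C** (See Theorem 5.3). *Let $X$ be complete of complexity $c\ge1$ with spherical general orbits, and let $F$ be the normalized closure of a general orbit. Then $\Gamma$ acts on $IH^*(F)$ by monodromy, and*
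$$\dim IH^{c+j,j}(X)=\dim\big(H^{c,0}(\widehat Y)\otimes IH^{2j}(F)\big)^\Gamma\quad\text{for all } j.$$

For $c=1$ this gives all the odd Betti numbers. The next result gives the even ones too. We write $P$ for Poincaré polynomials of intersection cohomology, with a superscript for invariants under a finite group.

**Theorem D** (See Theorem 6.3). *Let $X$ be complete of complexity one without a dense orbit, and let $C$ be the smooth projective model of $K$. There are a Galois covering $C'\to C$, with group $\Phi$ and inertia groups $\Phi_z$, and spherical $G\times\mathbb C^*$-varieties $X_z$, such that*
$$P_X=P^\Phi_{F\times C'}+\sum_{z\in C}\big(P^{\Phi_z}_{X_z}-P_F^{\Phi_z}\big)-\sum_Ot^{\operatorname{codim}O}P_{\bar O,\mathscr L_O}.$$
*The stalks of $\mathscr L_O$ are sums of monodromy coinvariants of local intersection cohomology groups of $F$ in degree $\operatorname{codim}O-2$.*

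For tori the $\mathscr L_O$ are constant, and we recover (1) with its multiplicities (Remark 6.4). Two natural strengthenings of Theorem A are false. The $\mathscr L_O$ need not be constant in general (Example 6.5). Supports of odd codimension can appear if one uses the rational quotient by $B$ (Example 6.6), so the theorem does not extend to solvable groups.

For the trivial group, the inequality of Theorem A belongs to the circle of Kollár's torsion-freeness theorem [Kol86]. Section 4 uses Knop's ideas on invariant valuations [Kno93] and the standard removal of colors. Hodge numbers of smooth projective varieties with a torus action of complexity one were computed in [LLM].

Section 2 collects the background, and Section 3 proves Theorem A. Section 4 studies fixed points of subtori, which leads to Theorems B and C in Section 5. Section 6 treats complexity one.

*Perspective.* In higher complexity we bound the summands but do not compute them. We also give no formula for the even Betti numbers in complexity one when there is a dense orbit.

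### 1.1. Convention

Varieties are irreducible, subvarieties are locally closed, and cohomology has rational coefficients. Functors on complexes are derived, and $IC$ is normalized to be perverse. We set $\operatorname{lev}0=-\infty$.

## 2. Preliminaries

This section records the results that we quote, and two estimates from Hodge theory.

### 2.1. Algebraic group actions

For a $B$-variety $S$, put $c(S)=\operatorname{trdeg}\mathbb C(S)^B$. For a $G$-variety $X$, put $m(X)=\operatorname{trdeg}\mathbb C(X)^G$. Then $m(X)\le c(X)$, with equality exactly when the general orbits are spherical. We use the following facts.

**(V)** Every $B$-stable subvariety $S$ of a $G$-variety $X$ satisfies $c(S)\le c(X)$ ([Vin86], [Tim11, Theorem 5.7]).

**(R)** A variety with an action of a connected solvable linear group has a dense stable open subset isomorphic to $S_0\times\mathbb A^a\times(\mathbb C^*)^{a'}$, in which the orbits are the fibers over $S_0$ (Rosenlicht; see [Bri, Theorem 2]).

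**(BB)** A smooth projective variety with a torus action is partitioned into bundles of affine spaces over its fixed components. The projections are limits under a general one-parameter subgroup [BB73].

**(H)** The number $h^{p,0}$ of a function field does not decrease under extensions. Holomorphic forms descend along fibrations with unirational general fibers. Hence $h^{p,0}(V)=h^{p,0}(\mathbb C(V)^L)$ when a connected linear group $L$ acts on $V$.

We also use equivariant resolution and principalization, and Sumihiro's equivariant Chow lemma and projective embedding theorem [Sum74].

### 2.2. Hodge modules

We work with algebraic mixed Hodge modules [Sai90]. All variations are admissible and graded-polarizable, with quasi-unipotent local monodromy. The level of a variation is that of its stalks. Level is unchanged by duals and Tate twists, and the level of an extension is the larger of the levels of its two ends.

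**Lemma 2.1.** *If $\mathscr L$ is a variation of mixed Hodge structure on a smooth variety $S$ of dimension $d$, then*
$$\operatorname{lev}H^p_c(S,\mathscr L)\le\operatorname{lev}\mathscr L+\min(d,2d-p).$$

*Proof.* We may assume that $\mathscr L$ is pure, of level $\ell$. Its Hodge filtration has jumps in an interval $[\alpha,\alpha+\ell]$. The Hodge filtration of $H^k(S,\mathscr L)$ is computed by the logarithmic de Rham complex of the canonical extension $\bar{\mathscr L}$ on a normal crossing compactification. The $i$-th graded piece of this complex has the term $\Omega^r(\log)\otimes\operatorname{Gr}^{i-r}\bar{\mathscr L}$ in degree $r$. So a type $(i,j)$ occurs in $H^k$ only if
$$\alpha\le i\le\alpha+\ell+\min(k,d).$$
By Hodge symmetry, $j$ lies in the same interval. Apply this to $\mathscr L^\vee$ with $k=2d-p$, and use Poincaré duality. ∎

**Lemma 2.2.** *Let $\mathscr L$ be a pure variation on the complement of a simple normal crossing divisor in a smooth variety $Z$. Then $IC_Z(\mathscr L)$ is constructible for the normal crossing stratification, and its stalks have level at most $\operatorname{lev}\mathscr L$.*

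*Proof.* We use the local description in [CKS87] and [Sai90, §3]. It gives the constructibility, and computes each stalk by a complex whose terms are sums of Tate twists of the spaces $N_{i_1}\cdots N_{i_k}H$. Here $H$ is the unipotent part of the limit mixed Hodge structure, and the $N_i$ are the monodromy logarithms. The limit Hodge filtration has its jumps in the same interval $[\alpha,\alpha+\ell]$ as before. Hence $\operatorname{lev}H\le\ell$ by Hodge symmetry. ∎

## 3. Topology of equivariant morphisms

In this section we prove Theorem A, in a form valid for every proper surjective equivariant morphism.

### 3.1. Level and complexity

**Lemma 3.1.** *Let a connected solvable linear group $R$ act on a possibly reducible variety $V$. Assume that every $R$-stable subvariety contains an orbit of codimension at most $e$ in it. Let $\mathcal F$ be a complex of mixed Hodge modules, constructible for an $R$-stable stratification, with stalks of level at most $\ell$. Then $\operatorname{lev}H_c^*(V,\mathcal F)\le\ell+e$.*

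*Proof.* By (R) and Noetherian induction, we may assume that each stratum is
$$S=S_0\times Q,\qquad Q=\mathbb A^a\times(\mathbb C^*)^{a'},$$
with $S_0$ smooth of dimension at most $e$. Filtering by strata, cohomology sheaves and weights reduces us to a pure variation $\mathscr L$ of level at most $\ell$ on such an $S$.

On a fiber of $p:S\to S_0$, the monodromy is semisimple and abelian. The invariant part is a constant subvariation $H$, by the theorem of the fixed part. Its complement is a sum of nontrivial characters over $\mathbb C$, and has no cohomology. Thus the local system $R^ip_!\mathscr L$ has stalk $H\otimes H^i_c(Q)$, of level at most $\ell$. Now apply Lemma 2.1 on $S_0$. ∎

**Proposition 3.2.** *Let $f:Z\to W$ be a morphism of $G$-varieties, and let $\mathscr L$ be a pure variation on a smooth dense $G$-stable open subset of $Z$. For a $G$-stable subvariety $S\subset W$ and a general $x\in S$,*
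$$\operatorname{lev}\mathcal H^*\big(f_!IC_Z(\mathscr L)\big)_x\le\operatorname{lev}\mathscr L+c(Z)-c(S).$$

*Proof.* By the decomposition theorem for an equivariant resolution, we may assume that we are in the situation of Lemma 2.2, with a $G$-stable divisor.

Let $Z_k\subset f^{-1}(S)$ be the set of points whose $B$-orbit has dimension $k$. By (V), $\dim Z_k\le k+c(Z)$. So for general $x\in S$,
$$\dim\big(Z_k\cap f^{-1}(x)\big)\le k+c(Z)-\dim S.$$
The orbits of $R=B_x^\circ$ in this set have dimension $k-\dim Bx=k-\dim S+c(S)$. Hence Lemma 3.1 applies to $f^{-1}(x)$ with $e=c(Z)-c(S)$. Base change gives the result. ∎

### 3.2. The summands of a direct image

Let $f:X'\to X$ be a proper surjective morphism of $G$-varieties. Write
$$f_*IC_{X'}\simeq\bigoplus_{Z,b}IC_Z(\mathscr L_{Z,b})[-b],\qquad \delta=\max_{x'\in X'}\big(\dim Gx'-\dim Gf(x')\big).$$
The variation $\mathscr L_{Z,b}$ is pure of weight $\dim X'-\dim Z+b$ [Sai90, §4.5].

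**Theorem 3.3.** *If $Z\ne X$ and $\mathscr L_{Z,b}\neq0$, then $Z$ is $G$-stable and*
$$|b|+\operatorname{lev}\mathscr L_{Z,b}+c(Z)\le c(X')+\delta-1.$$
*If moreover $\delta=0$, then $H_c^*(Z,IC_Z(\mathscr L_{Z,b}))$ has level less than $c(X')$.*

*Proof.* The complex $f_*IC_{X'}$ is isomorphic to its translates, and $G$ is connected. So $G$ preserves $Z$, and also the largest smooth open subset of $Z$ on which $\mathscr L_{Z,b}$ is defined. By Verdier duality, $\mathscr L_{Z,-b}$ is a Tate twist of $\mathscr L_{Z,b}^\vee$. We may therefore assume $b\ge0$.

Let $x\in Z$ be general. The stalk $(\mathscr L_{Z,b})_x$ is a summand of $H^{b-\dim Z}(f^{-1}(x),IC_{X'})$. Partition $f^{-1}(Z)$ into smooth $G$-stable subvarieties $S$ on which the sheaves $\mathcal H^k=\mathcal H^k(IC_{X'})$ are locally constant. Each $S_x=S\cap f^{-1}(x)$ is empty or smooth of pure dimension $d=\dim S-\dim Z$. It suffices to bound the level of the nonzero groups
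$$H^p_c(S_x,\mathcal H^k),\qquad p+k=b-\dim Z.$$

We combine three estimates. First, $S$ is not dense in $X'$, so the strict support condition gives $k\le-\dim S-1$. Hence
$$2d-p\le d-b-1.$$
Second, Proposition 3.2 for the identity of $X'$ gives
$$\operatorname{lev}\mathcal H^k|_S\le c(X')-c(S).$$
Third, for general $x'\in S$ we have
$$\dim Bx'-\dim Bf(x')=\dim B_{f(x')}x'\le\dim G_{f(x')}x'\le\delta,$$
so that $c(S)\ge c(Z)+d-\delta$. Lemma 2.1 now yields
$$\operatorname{lev}H^p_c(S_x,\mathcal H^k)\le c(X')-c(S)+d-b-1\le c(X')-c(Z)+\delta-b-1.$$

The last assertion follows from Proposition 3.2 for the map from $Z$ to a point. ∎

**Corollary 3.4.** *The inequality of Theorem A holds, and so does the stated decomposition when $c(X)=1$.*

*Proof.* The map $\widetilde X\to X\times Y$ is finite and $G$ acts trivially on $Y$. So $\delta=0$, which gives the inequality.

If $c(X)=1$, all three terms on its left side vanish. Since $c(Z)=0$, the variety $Z$ has a dense orbit $O$. A nonzero Hodge structure of level zero has even weight, so $\operatorname{codim}O$ is even. Finally, $\mathscr L_O=\mathcal H^{-\dim O}(\pi_*IC_{\widetilde X})|_O$ is $G$-equivariant. Its monodromy therefore factors through the component group of a stabilizer. ∎

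**Example 3.5.** Let $X$ be the product of $\mathbb P^e$ with an affine cone over an abelian variety $J$ of dimension $d\ge1$. Let $\mathbb C^*$ scale the cone, and take $Y=J\times\mathbb P^e$. Then $c(X)=d+e$, and $\pi$ is the blow-up of $Z=\{0\}\times\mathbb P^e$. For $|b|<d$, the variation $\mathscr L_{Z,b}$ is a Tate twist of $H^{d+1+|b|}(J)$, which has level $d-1-|b|$. Since $c(Z)=e$, this realizes every case of equality in Theorem A.

## 4. Fixed points of subtori

We show here that the largest components of the $T$-fixed locus are controlled by the general orbits.

### 4.1. Principal components

For a torus $A\subset G$, let $L_A$ be its centralizer. It is connected and reductive.

**Definition 4.1.** A *dominant pair* of a $G$-variety $X$ is a pair $(A,V)$, where $V$ is an irreducible component of $X^A$ and $GV$ is dense in $X$. It is *principal* if $\dim A$ is maximal among dominant pairs. We set $K_V=\mathbb C(V)^{L_A}$.

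Choose a smooth dense $G$-stable open subset $X_0$ with a smooth morphism $X_0\to Y_0$ whose fibers are the orbits. For $v\in X_0^A$, take $A$-invariants in the exact sequence
$$0\to\mathfrak gv\to T_vX\to TY_0\to0.$$
Since $(\mathfrak gv)^A=\mathfrak l_Av$, the map $X_0^A\to Y_0$ is smooth, and the connected components of its fibers are $L_A$-orbits. In particular, $(A,V)$ is dominant if and only if $V$ meets $X_0$. So dominant pairs depend only on the equivariant birational type of $X$.

**Lemma 4.2.** *Let $(A,V)$ be a dominant pair of $X$.*

1. *The field $K_V$ is the algebraic closure of $K$ in $\mathbb C(V)$. Its degree over $K$ is the number of $L_A$-orbits in $V\cap O$, for a general $G$-orbit $O$.*
2. *The $L_A$-variety $V$ has complexity at most $c(X)$.*
3. *If $(A_1,V_1)$ is dominant and $V_1\subset V$, then restriction embeds $K_V$ in $K_{V_1}$.*
4. *Every principal pair has a conjugate $(A_1,V_1)$ with $A\subset A_1$ and $V_1\subset V$.*
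5. *If $(A,V)$ is principal, then $K_V/K$ is Galois.*

*Proof.* (1) The description of the fibers above shows that $K_V/K$ is finite, of the stated degree. Elements algebraic over $K$ are invariant because $L_A$ is connected.

(2) We may assume $A\subset B$, so that $B\cap L_A$ is a Borel subgroup of $L_A$. The proof of (1) does not use that $G$ is reductive. Applied to $B$ acting on $\overline{BV}$, it shows that $\mathbb C(V)^{B\cap L_A}$ is finite over $\mathbb C(\overline{BV})^B$. Now use (V).

(3) The local ring $\mathcal O_{V,V_1}$ is regular and contains $K$. It therefore contains $K_V$.

(4) Choose $v\in V\cap X_0$ whose orbit meets $V_1$, and conjugate so that $v\in V_1$. Every torus of $G_v$ gives a dominant pair, so $A_1$ is a maximal torus of $G_v$. After conjugating by $G_v$, we have $A\subset A_1$. Then $V_1\subset V$, since $V$ is the only component of $X^A$ through $v$.

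(5) Let $v$ and $gv$ lie in $V\cap X_0$. Both $A$ and $gAg^{-1}$ are maximal tori of $G_{gv}$. So we may choose $g$ to normalize $A$, and then $gV=V$. Thus the stabilizer of $V$ in the finite group $N_G(A)/L_A$ permutes transitively the $L_A$-orbits in $V\cap O$. Its fixed field in $K_V$ is therefore $K$. ∎

By (4), all principal pairs are conjugate. We denote one by $(A,\widehat X)$ and put $\widehat K=K_{\widehat X}$, in agreement with the introduction. Every $K_V$ embeds in $\widehat K$ over $K$.

### 4.2. Adapted models

The following lemma is essentially due to Knop [Kno93].

**Lemma 4.3.** *Let $W$ be a closed $G$-stable subvariety of a smooth projective $G$-variety $X$, with $c(W)=c(X)$. Then $\mathbb C(X)^B\subset\mathcal O_{X,W}$, and restriction is an isomorphism $\mathbb C(X)^B\to\mathbb C(W)^B$.*

*Proof.* Embed $X$ equivariantly in a projective space. By the Lie–Kolchin theorem, a nonzero element of $\mathbb C(W)^B$ is a ratio of two $B$-eigenvectors of the same degree and weight in the coordinate ring of $W$. By complete reducibility, they lift to such eigenvectors on $X$. So $\mathbb C(X)^B\cap\mathcal O_{X,W}$ maps onto $\mathbb C(W)^B$.

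Lifts of a transcendence basis generate a subfield of $\mathcal O_{X,W}$ over which $\mathbb C(X)^B$ is algebraic. Since $\mathcal O_{X,W}$ is integrally closed, it contains $\mathbb C(X)^B$. ∎

**Lemma 4.4.** *Let $X$ be a $G$-variety of complexity $c$. There are a smooth projective $G$-variety $M$, a $G$-stable simple normal crossing divisor $D\subset M$, and a $G$-stable open subset $X'\subset M$, with the following properties.*

1. *There is a proper birational $G$-morphism $X'\to X$, and $M\setminus X'$ is a union of components of $D$.*
2. *Every closed $G$-stable subvariety $W\subsetneq M$ of complexity $c$ is a connected component of an intersection of components of $D$.*

We call $M$ an *adapted model* of $X$.

*Proof.* By [Sum74] and resolution, there is a smooth projective $G$-variety $M_1$ with a stable open subset $X_1$ that is equivariantly proper and birational over $X$.

A $B$-stable prime divisor of $M_1$ that meets the open set of $B$-orbits of maximal dimension has complexity $c-1$. So only finitely many $B$-stable prime divisors $D_i$ have complexity $c$. Put
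$$\mathcal I_i=\sum_{g\in G}\mathcal O(-gD_i).$$
Let $\mu:M\to M_1$ be an equivariant log resolution of these ideals and of the ideal of $M_1\setminus X_1$. Let $D$ be the union of the exceptional divisors and of the supports of the total transforms. Then (1) holds for $X'=\mu^{-1}(X_1)$.

Suppose that $D_i$ is not $G$-stable, and write $\mathcal I_i\mathcal O_M=\mathcal O(-E_i)$. The effective divisor $\mu^*D_i-E_i$ contains the strict transform of $D_i$, and its translates have no common point. So this strict transform contains no $G$-orbit. Consequently, every $B$-stable prime divisor of $M$ that has complexity $c$ and contains a $G$-orbit is a component of $D$.

Let $W$ be as in (2). Let $W'$ be the smallest closed stratum of $(M,D)$ containing $W$, possibly $M$ itself, and suppose $W\ne W'$. The ideal of $W$ in the homogeneous coordinate ring of $W'$ contains a homogeneous $B$-eigenvector. Lift it to an eigenvector on $M$. Some component $D'$ of its divisor contains $W$ but not $W'$. This component is $B$-stable, and Lemma 4.3 gives $\mathbb C(M)^B\subset\mathcal O_{M,D'}$. So $c(D')=c$, and $D'$ is a component of $D$. This contradicts the choice of $W'$. ∎

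**Proposition 4.5.** *Let $M$ be an adapted model of complexity $c$, and let $Z$ be a component of $M^T$. Then $\dim Z\le c$. If $\dim Z=c$, then $K\subset\mathcal O_{M,Z}$, and there is a $K$-embedding $\mathbb C(Z)\hookrightarrow\mathbb C(V)$ for some dominant pair $(A,V)$ of $M$.*

*Proof.* Put $W=\overline{GZ}$. Then $(T,Z)$ is a dominant pair of $W$, with $K_Z=\mathbb C(Z)$. By Lemma 4.2(1) and (V),
$$\dim Z=m(W)\le c(W)\le c.$$

Assume that equality holds. By Lemma 4.3, the domain of an element of $K$ meets $W$. This domain is $G$-stable, so it meets $Z$. By Lemma 4.4, $W$ is smooth, and its normal bundle is a sum of $G$-linearized line bundles $\mathcal N_1,\dots,\mathcal N_k$, with $k\geq 0$. Let $\chi_i$ be the weight of $T$ on $\mathcal N_i|_Z$, and set
$$A=\Big(\bigcap_i\ker\chi_i\Big)^\circ\subset T,\qquad L=L_A.$$
Let $V'\subset W^A$ and $V\subset M^A$ be the components containing $Z$. Then $V'\subset V$, and $(A,V')$ is a dominant pair of $W$.

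*Step 1: $(A,V)$ is a dominant pair of $M$.* At a general $z\in Z$, generic smoothness gives $\mathfrak gz+T_zZ=T_zW$. Since $A$ acts trivially on $T_zM/T_zW$, the space $T_zV=(T_zM)^A$ maps onto this quotient. Hence $G\times V\to M$ is dominant.

*Step 2: restriction gives $K_{V'}\simeq\mathbb C(Z)$.* By Lemma 4.2(1) and (3), applied to $W$, it suffices to show that distinct points of $Z$ lie in distinct $L$-orbits.

Let $z,gz\in Z$ with $g\in L$. Both $T$ and $gTg^{-1}$ are maximal tori of $L_{gz}$, so we may assume that $g$ normalizes $T$. It maps $\mathcal N_{i,z}$ to $\mathcal N_{i,gz}$, and therefore fixes each $\chi_i$. It also centralizes $A$. Thus, on the rational character space of $T$, it acts trivially on the span of the $\chi_i$ and on the quotient by this span. This action has finite order, so it is trivial. Hence $g\in T$ and $gz=z$.

*Step 3: conclusion.* By Step 2, the $L$-variety $V'$ has complexity at least $c$. By Lemma 4.2(2), $V$ has complexity at most $c$. By (V), both complexities equal $c$. Lemma 4.3, applied to the group $L$, gives
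$$\mathbb C(Z)\simeq K_{V'}\subset\mathbb C(V')^{B\cap L}\simeq\mathbb C(V)^{B\cap L}.$$
Both isomorphisms are inverses of restriction maps, so the embedding is $K$-linear. ∎

## 5. Extremal Hodge numbers and odd dimensional intersection cohomology

We now combine the last two sections to prove Theorems B and C.

### 5.1. A birational criterion

**Theorem 5.1.** *For every $G$-variety $X$ of complexity $c$, we have $\operatorname{lev}IH^*(X)\le c$. Equality holds if and only if $h^{c,0}(\widehat X)\ne0$, and this implies $m(X)=c$.*

*Proof.* By (H), $h^{c,0}(\widehat X)=h^{c,0}(\widehat K)$. Since $\widehat K$ has transcendence degree $m(X)$, the last assertion follows.

Take $M$, $D$ and $X'$ as in Lemma 4.4. Put $e=c$ if $h^{c,0}(\widehat X)\neq0$, and $e=c-1$ otherwise.

*Upper bound.* For a component $Z$ of $M^T$ of dimension $c$, Proposition 4.5 and (H) give
$$h^{c,0}(Z)\le h^{c,0}(V)=h^{c,0}(K_V)\le h^{c,0}(\widehat K).$$
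So $H^*(Z)$ has level at most $e$. A $T$-fixed component of a closed stratum of $(M,D)$ either is such a $Z$ or has dimension less than $c$. By (BB), the cohomology of each closed stratum has level at most $e$. The same then holds for $H_c^*(X')$, by the normal crossing spectral sequence. It passes to the summand $IH^*_c(X)$, and to $IH^*(X)$ by duality.

*Lower bound.* Let $(A,V)$ be a principal pair of $M$, let $r=\operatorname{codim}V$, and let $\omega\neq0$ be a holomorphic $c$-form on $V$. Choose $\mathbb C^*\to A$ with the same fixed locus in $M$ as $A$. For a $\mathbb C^*$-variety $U$, write
$$U_{(r)}=\big(U\times(\mathbb C^{r+1}\setminus0)\big)/\mathbb C^*.$$
This is a bundle over $\mathbb P^r$ with fiber $U$, trivial over the standard charts. Let $\alpha\in H^{c+r,r}(M_{(r)})$ be the Gysin image of $\omega\otimes1$ from $V_{(r)}=V\times\mathbb P^r$.

Let $U\subset X$ be a dense $G$-stable open subset over which $X'\to X$ is an isomorphism. It meets $V$. The restriction of $\alpha$ to $(V\cap U)\times\mathbb P^r$ is the product of $\omega$ with the Euler class of the normal bundle. Its Künneth component in $H^c(V\cap U)\otimes H^{2r}(\mathbb P^r)$ is $a\,\omega\otimes h^r$. Here $h$ is the hyperplane class, and $a\neq0$ is, up to sign, the product of the normal weights. A nonzero holomorphic form on $V$ has nonzero class on every dense open subset [Del71, §3.2]. Hence $\alpha$ has nonzero restriction to $U_{(r)}$.

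The image of $H^*(X'_{(r)})\to H^*(U_{(r)})$ therefore contains the type $(c+r,r)$. This image is a quotient of $IH^*(X_{(r)})$, because the other summands for $X'_{(r)}\to X_{(r)}$ are supported outside $U_{(r)}$. Finally, the standard cells of $\mathbb P^r$ show that $IH_c^*(X_{(r)})$ is built from subquotients of Tate twists of $IH^*_c(X)$. By duality, $\operatorname{lev}IH^*(X)\ge c$. ∎

**Corollary 5.2.** *A complete $G$-variety $X$ of complexity one satisfies $IH^{\rm odd}(X)=0$ if and only if $\widehat X$ is rational. Both conditions hold if $X$ has a dense $G$-orbit.*

*Proof.* The group $IH^k(X)$ is pure of weight $k$ and has level at most one. So odd vanishing is equivalent to level zero, that is, to $h^{1,0}(\widehat X)=0$. By Lemma 4.2(2) and (R), $\widehat X$ is rational or birational to the product of a curve and a projective space. Hence $h^{1,0}(\widehat X)=0$ exactly when $\widehat X$ is rational. A dense orbit means $m(X)=0$, which forces level zero. ∎

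### 5.2. Varieties with spherical orbits

**Theorem 5.3.** *Let $X$ be complete with $m(X)=c(X)=c\ge1$, and let $F$ be a general fiber of $q:\widetilde X\to Y$. Then the monodromy on $IH^*(F)$ factors through $\Gamma=\operatorname{Gal}(\widehat K/K)$, and the formula of Theorem C holds.*

*Proof.* Call a complex *negligible* if its cohomology has level less than $c$. By Theorem 3.3, the summands of $\pi_*IC_{\widetilde X}$ other than $IC_X$ are negligible. We may therefore replace $X$ by $\widetilde X$.

Let $M\to\widetilde X$ be an adapted model, let $q':M\to Y$ be the composite map, and let $Z_i$ be the components of $M^T$. The projections in (BB) commute with $q'$. So in the Grothendieck group of mixed Hodge modules on $Y$,
$$[q'_*\mathbb Q_M]=\sum_i\big[q'_*\mathbb Q_{Z_i}(-d_i)[-2d_i]\big]$$
for some $d_i\ge0$. All these complexes are pure of weight zero. A simple module of weight $w$ thus occurs with sign $(-1)^w$, and nothing cancels. It follows that each simple summand of $q_*IC_{\widetilde X}$ is, up to twist and shift, a summand of some $q'_*\mathbb Q_{Z_i}$.

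If $\dim Z_i<c$, such a summand is negligible. If $\dim Z_i=c$, Proposition 4.5 shows that $Z_i\to Y$ is surjective and generically finite. It also gives $K$-embeddings $\mathbb C(Z_i)\subset K_V\subset\widehat K$. By Theorem 3.3 for the trivial group, the summands of $q'_*\mathbb Q_{Z_i}$ with support different from $Y$ are negligible. Those with support $Y$ come from Tate twists of representations of $\Gamma$.

Consequently, the variation $\mathscr V^k$ with general stalk $IH^k(F)$ vanishes for odd $k$. For $k=2j$ it has type $(j,j)$, and its monodromy factors through $\Gamma$. Up to negligible summands,
$$q_*IC_{\widetilde X}[-\dim X]\simeq\bigoplus_jIC_Y(\mathscr V^{2j})[-c-2j].$$

Choose $\widehat Y$ so that $g:\widehat Y\to Y$ is a morphism. Then $IC_Y(\mathscr V^{2j})$ is the part with support $Y$ of $(g_*IC_{\widehat Y}\otimes IH^{2j}(F))^\Gamma$. The remaining part is negligible, again by Theorem 3.3. The only type $(p,q)$ in $H^*(\widehat Y)$ with $p-q=c$ is $(c,0)$. This gives the formula. ∎

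**Example 5.4.** Let $\mathrm{SO}_3$ act on the rational threefold $x_1x_2+x_3^2=f(u)$, where $f$ is squarefree of degree $2g+2$. The complexity is one, and the principal component is the curve $x_3^2=f(u)$. For any equivariant completion, $F=\mathbb P^1\times\mathbb P^1$ and $\Gamma$ exchanges the rulings. Hence $\dim IH^3=2g$.

**Example 5.5.** When $m(X)<c(X)$, the bound $c(X)-1$ given by Theorem 5.1 is optimal. Let $\mathrm{SL}_2$ act on $\mathbb P^3=\mathbb P(\mathbb C^2\otimes\mathbb C^2)$ through the first factor. For $k\geq1$ and $Y$ smooth projective, the $\mathrm{SL}_2^k$-variety $(\mathbb P^3)^k\times Y$ has $m=\dim Y$ and $c=m+k$. It contains $(\mathbb P^1)^k\times N$, where $N=(\mathbb P^1)^k\times Y$ has trivial action. Take a smooth divisor $H\subset N$ with $h^{c-1,0}(H)\ne0$. Blowing up $(\mathbb P^1)^k\times H$ gives cohomology of level $c-1$.

## 6. Computing intersection cohomology in complexity one

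In this section we determine the multiplicities and prove Theorem D. We write $IH^k_y(U)=\mathcal H^{k-\dim U}(IC_U)_y$ for local intersection cohomology.

### 6.1. Maps with fibers of dimension at most one

The following lemma needs no group action.

**Lemma 6.1.** *Let $\pi:\widetilde X\to X$ be proper and birational, with fibers of dimension at most one. Then $\mathscr L_{Z,b}=0$ for $b\ne0$. Let $Z\subset X$ be a closed subvariety of codimension $r>0$, and let $x\in Z$ be general. Let $\Lambda$ be the complement in $\pi^{-1}(x)$ of a sufficiently large finite set, and let $\mathscr H$ be the local system $y\mapsto IH^{r-2}_y(\widetilde X)$ on $\Lambda$. Then*
$$(\mathscr L_{Z,0})_x\simeq\operatorname{Gr}^W_rH^2_c(\Lambda,\mathscr H).$$
*One may omit $\operatorname{Gr}^W_r$ if all the groups $IH_y^{r-1}(\widetilde X)$ vanish.*

*Proof.* Put $s=\dim Z$. By the strict support condition, the restriction of $\mathcal H^k(IC_{\widetilde X})$ to $\pi^{-1}(x)$ vanishes for $k\ge-s$ and has finite support for $k=-s-1$. So $H^i(\pi^{-1}(x),IC_{\widetilde X})=0$ for $i>-s$. Together with duality, this proves the first claim.

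The group in degree $-s$ is then $(\mathscr L_{Z,0})_x$, and we have an exact sequence
$$\bigoplus_{y\in\pi^{-1}(x)\setminus\Lambda}IH_y^{r-1}(\widetilde X)\to H^2_c(\Lambda,\mathscr H)\to(\mathscr L_{Z,0})_x\to0.$$
The first term has weights at most $r-1$, and the last is pure of weight $r$. ∎

### 6.2. Betti numbers via spherical varieties

Let $X$ be complete with $c(X)=m(X)=1$, and let $q:\widetilde X\to C$ be the map to the smooth projective model of $K$. The general orbits are isomorphic to a single spherical homogeneous space $\Omega$ [AB05, Theorem 3.1]. The group $\operatorname{Aut}^G(\Omega)$ is diagonalizable. By Hilbert's Theorem 90, each of its torsors over $K$ is induced from a finite subgroup.

Hence $X$ is $G$-birational to $(\Omega\times C')/\Phi$, where $\Phi\subset\operatorname{Aut}^G(\Omega)$ is finite and $\rho:C'\to C$ is a Galois covering of smooth projective curves with group $\Phi$. This is the splitting used in [Lan]. Let $\widetilde X'$ be the normalization of $\widetilde X$ in $\mathbb C(\Omega\times C')$.

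For $z\in C$, choose $z'\in C'$ above $z$, and let $\Phi_z$ be its stabilizer. Choose a uniformizer $s$ at $z'$ that is an eigenvector of $\Phi_z$.

**Lemma 6.2.** *There is a spherical $G\times\mathbb C^*$-embedding $X_z$ of $\Omega\times\mathbb C^*$, proper over $\mathbb A^1$ and with an action of $\Phi_z$, whose pullback by $s$ is $G\times\Phi_z$-isomorphic to $\widetilde X'$ over a neighborhood of $z'$.*

*Proof.* We use the Luna–Vust classification in complexities zero and one [Tim11, §§15–16]; see also [Lan]. Let $\mathcal V\subset N_{\mathbb Q}$ be the valuation cone of $\Omega$. The $G$-valuations of $\mathbb C(\Omega\times C')$ that restrict to a nonnegative multiple of $\operatorname{ord}_{z'}$ form $\mathcal V\times\mathbb Q_{\ge0}$. The colors are the products of those of $\Omega$ with $C'$.

Each closed $G$-stable subvariety of $\widetilde X'$ meeting the fiber over $z'$ has a colored cone in $N_{\mathbb Q}\times\mathbb Q_{\ge0}$. This cone is generated by the $B$-stable prime divisors containing the subvariety, and with its colors it determines the local ring. These cones form a $\Phi_z$-stable colored fan. By properness, the fan covers $\mathcal V\times\mathbb Q_{\ge0}$.

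The spherical space $\Omega\times\mathbb C^*$ has the same colors, and its valuation cone is $\mathcal V\times\mathbb Q$. So the fan defines an embedding $X_z$, proper over $\mathbb A^1$, on which $\Phi_z$ acts. Since $s$ is étale at $z'$, the pullback of $X_z$ is normal near the fiber and has the same colored cones there. The natural birational map is therefore a local isomorphism along every orbit in the fiber. By properness, it is an isomorphism over a neighborhood of $z'$. ∎

Over $\mathbb C^*$, the variety $X_z$ is the product $F\times\mathbb C^*$. So $\widetilde X'$ agrees with $F\times C'$ over a dense open subset of $C'$, with $\Phi$ acting diagonally. For all but finitely many $z$, we have $\Phi_z=1$ and $X_z=F\times\mathbb A^1$.

**Theorem 6.3.** *Let $O$ be an orbit of even codimension $r$, let $x\in O$, and let $\Lambda$ be as in Lemma 6.1. Choose a general point $y_i$ on each component $\Lambda_i$ of $\Lambda$, and identify the fiber of $q$ through $y_i$ with $F$. Then*
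$$(\mathscr L_O)_x\simeq\bigoplus_i IH^{r-2}_{y_i}(F)_{\pi_1(\Lambda_i)}(-1),$$
*where the subscript $\pi_1(\Lambda_i)$ denotes coinvariants. Moreover, the formula of Theorem D holds.*

*Proof.* By Lemma 6.2 and [BJ01, Theorem 4], the odd local intersection cohomology of $\widetilde X'$ vanishes. The same then holds for $\widetilde X=\widetilde X'/\Phi$. Lemma 6.1 therefore gives $(\mathscr L_O)_x=H^2_c(\Lambda,\mathscr H)$. Each $\Lambda_i$ dominates $C$, so $y_i$ lies in a general fiber of $q$ and $\mathscr H_{y_i}=IH^{r-2}_{y_i}(F)$. Poincaré duality on $\Lambda$ proves the first assertion.

By the decomposition theorem, $q_*IC_{\widetilde X}[-\dim X]$ is the sum of a complex with finite support and of
$$\bigoplus_k\big(\rho_*\mathbb Q_{C'}\otimes IH^k(F)\big)^\Phi[-k].$$
The latter has cohomology $IH^*(F\times C')^\Phi$, and its stalk at $z$ is $IH^*(F)^{\Phi_z}$.

The direct image of $IC_{X_z}$ on $\mathbb A^1$ has locally constant cohomology on $\mathbb C^*$, so its stalk at $0$ equals its global cohomology. By Lemma 6.2, the full stalk of $q_*IC_{\widetilde X}[-\dim X]$ at $z$ is thus $IH^*(X_z)^{\Phi_z}$. Hence
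$$P_{\widetilde X}=P^\Phi_{F\times C'}+\sum_z\big(P_{X_z}^{\Phi_z}-P_F^{\Phi_z}\big).$$
Subtracting the contributions of the summands in Corollary 3.4 gives Theorem D. ∎

The description of $\mathscr L_O$ is local on $X$. It extends to noncomplete $X$ by normalization and equivariant completion [Sum74].

**Remark 6.4.** Suppose that $G$ is a torus and $X$ is normal. Then $\Phi=1$, and $F$ and the $X_z$ are toric. Let $O$ be an orbit over which $\pi$ has one-dimensional fibers. Over a dense open $C_0\subset C$, the set $\pi^{-1}(O)$ equals $O(\tau)\times C_0$ for a single toric orbit $O(\tau)\subset F$ [ABL, §§3.3 and 5.3].

The fibers of $\pi$ are connected, so $\pi^{-1}(O)$ is open in the closure of this product. It is normal, because it is étale locally a toric orbit closure. Its fibers over the homogeneous space $O$ are then normal and connected, hence irreducible. The cohomology sheaves of $IC_F$ are constant on $O(\tau)$. So $\mathscr L_O$ is constant, and its rank is the toric $g$-number $g_{\dim\tau-1}(\tau)$ in the notation of [ABL]. This recovers [ABL, Theorems A and C].

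### 6.3. Two counterexamples

**Example 6.5** (A nonconstant local system). Let $H=\mathrm O_4\times\mathbb C^*\subset G=\mathrm{SO}_5\times\mathbb C^*$. Put
$$X=G\times^H\{v\otimes w\in\mathbb C^4\otimes\mathbb C^2: v\text{ isotropic}\},$$
where $\mathbb C^*$ acts by scaling. The rational quotient is $[w]\in\mathbb P^1$. Modulo the central torus, a general stabilizer contains a Borel subgroup of $\mathrm{SO}_4$. This subgroup is spherical in $\mathrm{SO}_5$, because the branching from $\mathrm{SO}_5$ to $\mathrm{SO}_4$ is multiplicity free. So $c(X)=1$.

The zero section $O=G/H$ has codimension four. Over it, the fibers of $\pi$ are projective lines, and $F$ is transversally the cone over a smooth quadric surface $Q$. By Theorem 6.3, the stalk of $\mathscr L_O$ is $H^2_{\rm prim}(Q)(-1)$. Reflections in $\mathrm O_4$ exchange the rulings of $Q$, so $\mathscr L_O$ has monodromy $-1$.

**Example 6.6** (The quotient by $B$). Write $[ij]=\det(v_i,v_j)$, and define $X\subset(\mathbb C^2)^4\times\mathbb C$ by
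$$[13][24]=2y^2,\qquad[14][23]=y^2.$$
The group $G=\mathrm{SL}_2\times(\mathbb C^*)^4$ acts by $v_i\mapsto t_i^2gv_i$ and $y\mapsto t_1t_2t_3t_4y$. There is a dense orbit, of dimension seven, and $c(X)=1$.

Substitute $v_i=t_i^2(1,x_i)$ and $y=t_1t_2t_3t_4u$. This gives an étale chart $(\mathbb C^*)^4\times U$, where $U\subset\mathbb A^5$ is defined by
$$(x_1-x_3)(x_2-x_4)=2u^2,\qquad(x_1-x_4)(x_2-x_3)=u^2.$$
The threefold $U$ is the product of a line and the cone over an elliptic curve $\mathcal E$. Indeed, $\mathcal E$ is a double cover of a smooth conic, branched at four points. Take for $B$ the stabilizer of the line $\mathbb C(1,0)$. Then $\mathbb C(X)^B$ is generated by
$$\varphi=\frac{x_3(x_2-x_1)}{x_2(x_3-x_1)}.$$

Together with $\varphi$, the projection $U\dashrightarrow\mathcal E$ identifies $\mathcal E\times\mathbb P^1$ with the rational quotient of $U$ by homotheties. So, in the normalized graph of $\varphi$ on $U$, a general fiber over $\mathbb P^1$ is a normal cone over $\mathcal E$. Its local intersection cohomology in degree one at the vertex is $H^1(\mathcal E)$. This identification comes from the fixed map $U\dashrightarrow\mathcal E$, so there is no monodromy as the fiber varies.

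Lemma 6.1 now gives a summand $H^1(\mathcal E)(-1)$ supported at the origin of $U$. Hence the contraction map of $X$ defined by $\mathbb C(X)^B$ has a summand whose support has codimension three.

## References

- [AB05] V. Alexeev, M. Brion, *Moduli of affine schemes with reductive group action*, J. Algebraic Geom. 14 (2005).
- [ABL] M. Agustín Vicente, N. C. Bonala, K. Langlois, *On intersection cohomology with torus action of complexity one, II*, arXiv:2109.12641.
- [AL18] M. Agustín Vicente, K. Langlois, *On intersection cohomology with torus actions of complexity one*, arXiv:1412.7634.
- [AL21] M. Agustín Vicente, K. Langlois, *Decomposition theorem and torus actions of complexity one*, arXiv:1808.03191.
- [BB73] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973).
- [BJ01] M. Brion, R. Joshua, *Vanishing of odd dimensional intersection cohomology II*, Math. Ann. 321 (2001).
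- [Bri] M. Brion, *Homogeneous varieties under split solvable algebraic groups*, arXiv:2101.12452.
- [CKS87] E. Cattani, A. Kaplan, W. Schmid, *$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure*, Invent. Math. 87 (1987).
- [CL73] J. Carrell, D. Lieberman, *Holomorphic vector fields and Kaehler manifolds*, Invent. Math. 21 (1973).
- [Del71] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).
- [Kno93] F. Knop, *Über Bewertungen, welche unter einer reduktiven Gruppe invariant sind*, Math. Ann. 295 (1993).
- [Kol86] J. Kollár, *Higher direct images of dualizing sheaves I*, Ann. of Math. 123 (1986).
- [Lan] K. Langlois, *On the classification of normal $G$-varieties with spherical orbits*, arXiv:1610.02837.
- [LLM] A. Laface, A. Liendo, J. Moraga, *On the topology of rational $\mathbb T$-varieties of complexity one*, arXiv:1503.06023.
- [Sai90] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).
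- [Sum74] H. Sumihiro, *Equivariant completion*, J. Math. Kyoto Univ. 14 (1974).
- [Tim11] D. Timashev, *Homogeneous spaces and equivariant embeddings*, Springer, 2011.
- [Vin86] È. B. Vinberg, *Complexity of actions of reductive groups*, Funct. Anal. Appl. 20 (1986).
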